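\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmN}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tk}{\mathrm{t}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\conv}{conv}

\title{A Sharp Complex Gap Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Newhouse's thickness to compact subsets of the plane, and of $\R^d$, so that the Gap Lemma holds in its original form: the product of the thicknesses only has to be at least $1$, and no balance or denseness condition is needed. The threshold is optimal for each compact set $K$ separately. If $\theta\,\tk(K)<1$, there is a set of thickness at least $\theta$ all around $K$ which misses $K$, and in the plane it can be chosen self-similar. For Cantor sets defined by a holomorphic IFS, the thickness is continuous and vanishes only when the set lies in an analytic curve. We also strengthen Biebler's complex Gap Lemma in its own parameters.
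\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Historical context}

Newhouse \cite{N70,N79} obtained persistent homoclinic tangencies for surface diffeomorphisms from pairs of Cantor sets whose intersection survives perturbation. A gap of a Cantor set $K\subset\R$ is a component of $\R\setminus K$. On each side of a bounded gap $I$ lies a bridge $J$, the interval running from $I$ to the first gap at least as long as $I$. Newhouse's thickness $\tau(K)$ is the infimum of the ratios $|J|/|I|$.

\begin{thmN}[Newhouse]
Two Cantor sets $K,L\subset\R$ with $\tau(K)\tau(L)\ge1$ intersect, unless one of them lies in a gap of the other.
\end{thmN}

For holomorphic maps of $\C^2$ the relevant Cantor sets are planar. Buzzard \cite{Bu} treated one particular pair, and the first general statement is due to Biebler \cite{Bi}. We recall his setting.

A \emph{dynamical Cantor set} $K$ is the limit set of an iterated function system (IFS) of $p\ge2$ univalent maps $f_i$, defined on an open square $S$, with pairwise disjoint images $f_i(S)\Subset S$. Such systems carry the compact open topology. The \emph{pieces} are the sets $P=f_I(S)$, where $f_I=f_{i_1}\circ\dots\circ f_{i_n}$, and the \emph{sons} of $P$ are the sets $f_I(f_i(S))$. Let $\delta(P)$ be the diameter of the largest open disk in $P$ centered at the image of the center of $S$. Let $\rho(S)$ be the diameter of the largest open disk in $S\setminus K$.\footnote{In \cite{Bi}, $\rho(S)$ is also described as $2\max_{S}\dist(\cdot,K)$. That number is at least as large as ours, so Theorem E covers both readings.} Put
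$$\lambda^0_K=\min_i\frac{\delta(f_i(S))}{\delta(S)},\qquad \sigma^0_K=\frac{\rho(S)}{\delta(S)},\qquad D_K=\sup_I\sup_{z,z'\in S}\Big|\frac{f_I'(z)}{f_I'(z')}\Big|.$$
Biebler proved that two such sets on the same square intersect if
\begin{equation}\label{bie}
\frac{\lambda^0_K}{D_K^5\sqrt{\sigma^0_K}}\cdot\frac{\lambda^0_L}{D_L^5\sqrt{\sigma^0_L}}\ge1
\end{equation}
and if they are \emph{well balanced}. The latter condition asks that the sons be small, in a sense which implies $\lambda^0_K,\lambda^0_L<1/20$. It also asks that every disk of diameter larger than $\delta(P)/(20D_L^2)$ in a piece $P$ of $K$ contain a son of $P$, and likewise with $K$ and $L$ exchanged.

Yavicoli \cite{Y} went further, in any normed space $\R^d$. She considers a compact set $K$ generated by a tree of nested closed balls $S_I$ whose radii tend to $0$ along each branch, and sets
$$h_I=\max_{z\in S_I}\dist(z,K),\qquad \tau_Y=\inf_I\frac{\min_i\rad S_{Ii}}{h_I}.$$
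The system is \emph{$r$-uniformly dense} if every ball of radius $r\rad S_I$ inside $S_I$ contains a son $S_{Ii}$. She proved that two $r$-uniformly dense sets in suitable position, with $r<1/2$, intersect when the product of their thicknesses is at least $(1-2r)^{-2}$. She points out that Newhouse needs no denseness, and that her numerical condition is unlikely to be sharp. This is the closest result to ours.

The thickness of Falconer and Yavicoli \cite{FY} vanishes on planar Cantor sets, and Howat \cite{H} has shown that its Gap Lemma needs additional hypotheses. The thickness of Feng and Wu \cite{FW} is designed for sums of many sets. Finally, the recurrent compact set method of Moreira and Yoccoz \cite{MY} was carried over to the plane in \cite{AM,AMZ}. It gives robust intersections, but through a condition on the pair rather than a number attached to each set.

\subsection{Main results}

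Fix a norm on $\R^d$; on $\C$ we always use the Euclidean one. Balls and disks are closed unless we say otherwise. A ball of radius $a$ is a \emph{$\theta$-bridge} of $K$ if every ball of radius $a/\theta$ which meets it also meets $K$, and meets $\theta$-bridges of all smaller radii. Definition \ref{def} makes this recursion precise. The \emph{thickness} $\tk(K)$ is the supremum of the $\theta$ for which $K$ has a $\theta$-bridge. A ball of radius $b$ is a \emph{$\theta$-gap} of $K$ if it meets no $\theta$-bridge of radius $\theta b$.

\begin{thmA}
Let $K,L\subset\R^d$ be compact and let $\theta\theta'\ge1$. Then $K$ and $L$ intersect, unless every $\theta'$-bridge of $L$ is a $\theta$-gap of $K$ and every $\theta$-bridge of $K$ is a $\theta'$-gap of $L$.
\end{thmA}

On the line this contains Newhouse's theorem, and the thickness of a Cantor set is the supremum of $\tau$ over its Cantor subsets (Proposition \ref{line} and Remark \ref{newh}). For self-similar sets, bridges can be found by checking a single covering condition (Corollary \ref{finite}).

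The next result shows that $\tk(K)$ is the exact threshold, for every $K$. We say that $L$ is \emph{$\theta$-thick around $K$ at scale $b$} if every ball of radius $b$ which meets $K$ is a $\theta$-bridge of $L$.

\begin{thmB}
Let $K\subset\R^d$ be compact and non empty, and let $\theta>0$.
\begin{enumerate}
\item If $\theta\,\tk(K)>1$, then for all small $b$, every compact set which is $\theta$-thick around $K$ at scale $b$ intersects $K$.
\item If $\theta\,\tk(K)<1$, then for every $b>0$ there is a compact set $L$, $\theta$-thick around $K$ at scale $b$, with $K\cap L=\emptyset$. In $\C$ one can take for $L$ a dynamical Cantor set defined by homotheties.
\end{enumerate}
\end{thmB}

In the plane, the thickness has the properties needed in dynamics. By an analytic curve we mean a real-analytic one-dimensional submanifold, not necessarily connected.

\begin{thmC}
Let $K\subset\C$ be compact.
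\begin{enumerate}
\item If $\varphi$ is univalent near $K$, then $\tk(\varphi(K))=\tk(K)$. If $\varphi_n$ are quasiconformal homeomorphisms of $\C$ whose dilatations tend to $1$, then $\tk(\varphi_n(K))\to\tk(K)$.
\item If $K$ is a dynamical Cantor set, then $\tk(K)$ is finite and depends continuously on the IFS. It vanishes if and only if $K$ lies in an analytic curve.
\end{enumerate}
\end{thmC}

Two dynamical Cantor sets intersect \emph{robustly} if they still intersect after every small perturbation of the two IFS's.

\begin{corD}
Let $K$ and $L$ be dynamical Cantor sets. Suppose that a $\theta$-bridge of $K$ of radius $a$ and a $\theta'$-bridge of $L$ of radius $b$ have a common interior point, and that $a/\theta<b<\theta'a$. Then $K$ and $L$ intersect robustly. In particular, if $\tk(K)\tk(L)>1$, then $K$ and $L+v$ intersect robustly for all $v$ in a non empty open set.
\end{corD}

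We also give a criterion in Biebler's parameters.

\begin{thmE}
Let $K$ and $L$ be dynamical Cantor sets on the same square, with
$$\lambda^0_K\lambda^0_L\ge64\,D_K^2D_L^2\,\sigma^0_K\sigma^0_L .$$
Suppose that in each piece $P$ of $K$, every open disk of diameter larger than $\delta(P)/(8D_L)$ meets $K$, and likewise with $K$ and $L$ exchanged. Then $K\cap L\ne\emptyset$.
\end{thmE}

This contains Biebler's theorem, since for a well balanced pair \eqref{bie} gives
$$(D_KD_L)^{10}\sigma^0_K\sigma^0_L\le(\lambda^0_K\lambda^0_L)^2\le\lambda^0_K\lambda^0_L/400.$$
The square roots have disappeared, as they do in \cite{Y} for systems of balls. Theorem E is proved directly and is not deduced from Theorem A.

Proposition \ref{yav} compares $\tk$ with Yavicoli's thickness. For self-similar $r$-uniformly dense systems with disjoint sons we get $\tk\ge(1-2r)\tau_Y$, so her numerical condition implies ours. For arbitrary systems with $\tau_Y>1$ we get $\tk\ge(\tau_Y-1)^2/(4\tau_Y)$, with no denseness at all. For dense systems which are not self-similar we recover her condition only up to a factor depending on $r$, and we do not know whether $\tk\ge(1-2r)\tau_Y$ always holds.

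\subsection{Organization of the paper}

Section 2 defines the thickness and compares it with earlier notions. Section 3 gives a robust intersection in which one set has arbitrarily small dimension. Sections 4 to 7 contain the proofs of the results above, in the order in which they were stated.

\section{Definition of the thickness}

We write $B(x,a)$ for the ball of center $x$ and radius $a>0$, and $E^{\delta}$ for the closed $\delta$-neighborhood of a set $E$. We use the following fact without comment: if a ball of radius at least $s$ contains a point $x$, then it contains a ball of radius $s$ which contains $x$.

\begin{defi}\label{def}
Let $K$ be compact and $\theta>0$. A family $\mathcal A$ of balls is a $\theta$-system for $K$ if the following holds. Whenever $A\in\mathcal A$ has radius $a$ and $B$ is a ball of radius at least $a/\theta$ meeting $A$,
\begin{enumerate}
\item $B$ meets $K$;
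\item for every $a'\in(0,a]$, $B$ meets a member of $\mathcal A$ of radius $a'$.
\end{enumerate}
A $\theta$-bridge of $K$ is a member of some $\theta$-system. The thickness $\tk(K)\in[0,\infty]$ is the supremum of the $\theta$ for which $K$ has a $\theta$-bridge, and is $0$ if there is none.
\end{defi}

The $\theta$-bridges themselves form a $\theta$-system. If there is one, there are some of every small radius. A $\theta$-bridge remains one when $\theta$ is decreased or $K$ is enlarged, and the notion is invariant under similarities. Each point of a $\theta$-bridge of radius $a$ lies within $a/\theta$ of $K$. Bridges need not be nested, and they need not cover $K$.

In practice we construct bridges by a discrete recursion.

\begin{defi}
A $\theta$-scheme for $K$ is a set $\mathcal G$ of pairs $(E,g)$, with $E\subset\R^d$ and $g>0$, such that for some $q<1$:
\begin{enumerate}
\item[(S1)] if $(E,g)\in\mathcal G$, every ball of radius $g$ meeting $E$ meets a ball of radius $\theta g$ contained in some $E'$, where $(E',g')\in\mathcal G$ and $g'\le qg$;
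\item[(S2)] $\sup_{z\in E}\dist(z,K)\to0$ as $g\to0$, uniformly over $\mathcal G$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{scheme}
If $(E,g)$ belongs to a $\theta$-scheme for $K$, then every ball of radius at least $\theta g$ contained in $E$ is a $\theta$-bridge of $K$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the family of all these balls, for all pairs of the scheme. Take $A_0\subset E_0$ of radius $a\ge\theta g_0$, and a ball $B$ of radius at least $a/\theta\ge g_0$ meeting $A_0$. Apply (S1) repeatedly to balls contained in $B$. This gives pairs $(E_n,g_n)$ with $g_{n+1}\le qg_n$, and balls $A_{n+1}\subset E_{n+1}$ of radius $\theta g_n$ which meet $B$. By (S2), $B$ meets $K$.

Given $a'\le a$, let $n$ be the first index with $\theta g_n\le a'$. Then $a'\le\rad A_n$, so $A_n$ contains a ball of radius $a'$ meeting $B$. This ball belongs to $\mathcal A$.
\end{proof}

\begin{cor}\label{finite}
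Let $K$ be the limit set of finitely many contracting similarities $f_i$ with ratios at least $\lambda$. Let $A$ be a ball of radius $a$, and suppose that every ball of radius $g$ meeting $A$ meets some $f_i(A)$. Then every ball of radius at least $\lambda a$ in $A$ is a $(\lambda a/g)$-bridge of $K$.
\end{cor}

\begin{proof}
If $\lambda_I$ is the ratio of $f_I$, the pairs $(f_I(A),\lambda_Ig)$ form a $(\lambda a/g)$-scheme.
\end{proof}

\begin{prop}\label{line}
Let $K\subset\R$ be a Cantor set.
\begin{enumerate}
\item If $0<\theta\le\tau(K)$ and $0<a\le\rad\conv K$, then every point of $K$ lies in a $\theta$-bridge of radius $a$ contained in $\conv K$.
\item $\tk(K)$ is the supremum of $\tau(K')$ over the Cantor sets $K'\subset K$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $\mathcal A$ consist of the intervals in $\conv K$, of any radius $a$, which meet no gap longer than $2a/\theta$. Removing these long gaps from $\conv K$ leaves components of length at least $2a$, by definition of $\tau(K)$. So every point of $K$ lies in a member of $\mathcal A$ of each radius $a\le\rad\conv K$. An interval of radius at least $a/\theta$ meeting a member of radius $a$ cannot lie in a gap, so it meets $K$. Hence $\mathcal A$ is a $\theta$-system.

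2. One inequality follows from 1. For the other, let $A$ be a $\theta$-bridge of radius $a$, let $q<1$, and put $a_n=q^na$. Set $\mathcal A_0=\{A\}$. Let $\mathcal A_{n+1}$ be the family of $\theta$-bridges of radius $a_{n+1}$ at distance at most $2a_n/\theta$ from a member of $\mathcal A_n$. The limits of sequences $x_k\in\bigcup\mathcal A_{n_k}$, $n_k\to\infty$, form a compact set $K'\subset K$. An interval of radius $a_n/\theta$ meeting a member of $\mathcal A_n$ meets a member of each later family, and so meets $K'$. In particular $K'$ has at least two points.

Let $J$ be a compact interval, possibly a point, bounded by a gap of $K'$ of finite length $2h$ and by a gap at least as long. Let $n$ be the first index with $a_n/\theta<h$. For $k\ge n$, the members of $\mathcal A_k$ miss these two gaps, and a step of length $2a_k/\theta$ cannot cross them. Some member of a late family is close to $J$, hence inside $J$. Going backwards, $J$ contains a member of $\mathcal A_n$. If $n=0$, going forwards gives $K'\subset J$, which is impossible since one of the gaps is bounded. So $n\ge1$ and $|J|\ge2a_n\ge2q\theta h$. Thus $K'$ is a Cantor set with $\tau(K')\ge q\theta$.
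\end{proof}

\begin{prop}\label{yav}
Let $K$ be generated by a system of balls $(S_I)$ with $\tau=\tau_Y\in(0,\infty)$, and put $\eta=\sup_Ih_I/\rad S_I$.
\begin{enumerate}
\item If $\eta<1$, then $\tk(K)\ge\tau(1-\eta)^2/4$. Here $\eta\le1/\tau$ always, and $\eta\le2r$ if the system is $r$-uniformly dense.
\item If the system is $r$-uniformly dense with $r<1/2$, and $S_I=f_I(S_\emptyset)$ for similarities $f_i$ of ratios at most $r$, then $\tk(K)\ge(1-2r)\tau$.
\end{enumerate}
\end{prop}

The bound on the ratios in 2 is automatic when the sons are disjoint, since a larger son would contain another son.

\begin{proof}
1. The two bounds on $\eta$ are immediate. Let $u=(1+\eta)/2$ and
$$\theta=\tau(1-u)(u-\eta)=\tau(1-\eta)^2/4.$$
Let $S_I(g)$ be the ball concentric with $S_I$ of radius $\rad S_I-g$. We claim that the pairs $(S_I(g),g)$ with $h_I\le ug\le\eta\rad S_I$ form a $\theta$-scheme. Property (S2) is clear.

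If $B(z,g)$ meets $S_I(g)$, then $z\in S_I$, so there is $x\in K$ with $|z-x|\le ug$. Put $R=\tau u(1-u)g$. Then $R\le\rad S_\emptyset$, because $\tau\eta\le1$. In a branch of balls containing $x$, let $S_J$ be the last one of radius at least $R$. It has a son of radius less than $R$, so $h_J\le u(1-u)g$. Let
$$g'=\min\big((1-u)g,\ \eta\rad S_J/u\big).$$
Then $(S_J(g'),g')$ is one of our pairs. The ball $S_J(g')$ has radius at least $(1-\eta/u)R=\theta g$, and its distance to $z$ is at most $ug+g'\le g$. This proves (S1), and $S_J(g')$ is a $\theta$-bridge by Lemma \ref{scheme}.

2. Assume $S_\emptyset=B(0,1)$. Let $h=h_\emptyset$ and let $\lambda$ be the smallest ratio, so that $\tau\le\lambda/h$.

If $h\le r$, take $g=h/(1-r)$ and $A=B(0,1-g)$. A ball of radius $g$ meeting $A$ has its center in $S_\emptyset$, hence within $h+rg=g$ of some $f_i(A)$. Corollary \ref{finite} gives $\tk(K)\ge(1-r-h)\lambda/h\ge(1-2r)\tau$.

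If $h>r$, take $g=h$ and $A=B(0,1-2r)$. A ball of radius $g$ meeting $A$ contains a ball of radius $r$ meeting $A$. The latter lies in $S_\emptyset$, so it contains a son. Corollary \ref{finite} gives $\tk(K)\ge(1-2r)\lambda/h$.
\end{proof}

\section{An example of robust intersection}

We first construct dynamical Cantor sets of large thickness from a square grid. Large disks cannot reach into the corners of a square, so we remove the grid in two steps: first the vertices, then the edges.

Fix $\theta\ge5$ and put $g_1=1/(8\theta)$ and $g_2=1/(16\theta^2)$. A \emph{cell} is a closed unit square $C$ with vertices in $\mathbb Z^2$. Its \emph{core} is the set of points of $C$ at distance at least $g_2$ from $\partial C$. Let $Z$ be the set of points at distance at least $g_1$ from $\mathbb Z^2$.

\begin{lemma}\label{grid}
\begin{enumerate}
\item Every disk of radius $g_1$ meets a disk of radius $\theta g_1=1/8$ contained in $Z$.
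\item Every disk of radius $g_2$ meeting $Z$ meets a disk of radius $\theta g_2=g_1/2$ contained in the core of a cell containing its center.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The disk contains a point $z\in Z$. Let $v$ be a nearest lattice point, and take the disk of radius $1/8$ centered at $z+(z-v)/(8|z-v|)$. Its distance to $v$ is $|z-v|\ge g_1$. Its distance to the other lattice points is at least $1/2-1/4>g_1$.

2. By symmetry the center is $(x,y)$ with $0\le y\le x\le1/2$. Since $g_2\le g_1/10$, we have $x\ge(g_1-g_2)/\sqrt2\ge g_1/2+g_2$. The disk of radius $g_1/2$ centered at $(x,\max(y,g_1/2+g_2))$ therefore lies in the core. It is within $g_2$ of $(x,y)$.
\end{proof}

Let $S=(0,N)^2$, where $N\ge32\theta^2$ is an integer. For each cell $C\subset\overline S$, let $f_C$ be the homothety of ratio $\lambda=(1-g_2)/N$ which maps $S$ onto a square concentric with $C$. Let $K$ be the limit set. The preimage under $f_C$ of the core of $C$ is
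$$S^-=[mN,(1-m)N]^2,\qquad m=\frac{g_2}{2-2g_2}\in[g_2/2,g_2],$$
and $mN\ge1$. Put $Z'=Z\cap[1/2,N-1/2]^2$.

Since $2g_1+1/4\le1/2$, Lemma \ref{grid} gives (S1) from $(S^-,g_1)$ to $(Z',g_2)$, and from $(Z',g_2)$ to the pairs $(f_C(S^-),\lambda g_1)$. The value of $g$ is at least halved at each step. So the pairs $(f_I(S^-),\lambda^{|I|}g_1)$ and $(f_I(Z'),\lambda^{|I|}g_2)$ form a $\theta$-scheme. Every disk of radius at least $1/8$ in $S^-$ is thus a $\theta$-bridge of $K$.

Now let $\mu\in\C$ with $0<|\mu|\le1/8$, take $\theta=16/|\mu|$, and rescale so that $S=(-4,4)^2$. The disk $B(0,3)$ is a $\theta$-bridge of $K$. On the same square, let $L$ be the dynamical Cantor set defined by the three maps $z\mapsto\mu z+\omega$, where $\omega^3=1$.

If $|z|\le9/4$, one of these $\omega$ satisfies $|z-\omega|^2\le|z|^2-|z|+1<4$. So Corollary \ref{finite} applies with $A=B(0,1/4)$ and $g=2$, and $B(0,|\mu|/4)$ is a $\theta'$-bridge of $L$ for $\theta'=|\mu|/8$. We have $3/\theta<|\mu|/4<3\theta'$, so $K$ and $L$ intersect robustly by Corollary D.

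The dimension of $L$ is $\log3/\log(1/|\mu|)$, which is as small as we like. The pair is not well balanced, and both factors in \eqref{bie} are less than $1$. More generally, by Theorem C and Corollary D, every dynamical Cantor set not contained in an analytic curve robustly intersects a translate of one of these grid sets.

\section{Proof of Theorem A}

We prove a statement about any number of sets. As in the proofs of Newhouse and of Astels \cite{As}, we refine one set at a time. A small error term, which does not accumulate, handles the case of equality.

\begin{prop}\label{sum}
For $1\le i\le n$, let $A_i$ be a $\theta_i$-bridge of radius $a_i$ of a compact set $K_i$. If $a_i/\theta_i\le\sum_{j\ne i}a_j$ for every $i$, then
$$A_1+\dots+A_n\subset K_1+\dots+K_n .$$
\end{prop}

\begin{proof}
Let $z\in\sum A_i$ and $a=\sum a_i$, and fix an integer $N\ge1$. We show by downward induction on $k=N,\dots,1$ that there are $\theta_i$-bridges $A_i^k$ of radius $ka_i/N$ with
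\begin{equation}\label{ind}
z\in A_1^k+\dots+A_n^k+B(0,a/N).
\end{equation}
For $k=N$ take the $A_i$. To pass from $k\ge2$ to $k-1$, we replace the bridges one after another. When the turn of the $i$-th comes, it meets the ball
$$z-\sum_{j<i}A_j^{k-1}-\sum_{j>i}A_j^k-B(0,a/N).$$
The radius of this ball is at least
$$\frac{(k-1)(a-a_i)+a}{N}\ge\frac{k(a-a_i)}N\ge\frac{\rad A_i^k}{\theta_i}.$$
So it meets a $\theta_i$-bridge $A_i^{k-1}$ of radius $(k-1)a_i/N$, and $z$ still belongs to the sum after the replacement.

For $k=1$, \eqref{ind} gives $\dist(z,\sum K_i)\le(a+\sum a_i/\theta_i)/N$. Since $N$ is arbitrary and $\sum K_i$ is compact, $z\in\sum K_i$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By symmetry, we may suppose that a $\theta'$-bridge $B$ of $L$, of radius $b$, is not a $\theta$-gap of $K$. Then $B$ meets a $\theta$-bridge $A$ of $K$ of radius $a=\theta b$. We have $a/\theta=b$, and $b/\theta'\le a$ because $\theta\theta'\ge1$. Proposition \ref{sum}, applied to $K$ and $-L$, gives $0\in A-B\subset K-L$.
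\end{proof}

\begin{rem}\label{newh}
To recover Newhouse's theorem, take $\theta=\tau(K)$ and $\theta'=1/\theta$, and let $a,b$ be the radii of $\conv K$ and $\conv L$. By symmetry assume $a\ge\theta b$. By Proposition \ref{line}, $\conv L$ is a $\theta'$-bridge of $L$. Unless $L$ lies in a gap of $K$, this interval contains a point of $K$, and so it meets a $\theta$-bridge of radius $\theta b$.
\end{rem}

\begin{rem}
Suppose that each $K_i$ has a $\theta_i$-bridge and that $\sum\theta_i/(1+\theta_i)\ge1$. Taking $a_i=s\theta_i/(1+\theta_i)$ with $s$ small, we see that $K_1+\dots+K_n$ contains a ball. This extends the criterion of Astels \cite{As} to $\R^d$ with the same constant.
\end{rem}

\section{Proof of Theorem B}

Suppose first that $\theta\,\tk(K)>1$. For small $b$, $K$ has a $(1/\theta)$-bridge $A$ of radius $b/\theta$. Let $B$ be a ball of radius $b$ meeting $A$. It meets $K$, and it is not a $(1/\theta)$-gap of $K$. If $L$ is $\theta$-thick around $K$ at scale $b$, then $B$ is a $\theta$-bridge of $L$. Theorem A now gives the first assertion.

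For the second, think of two players who choose balls in turn, each ball meeting the previous one, as in Schmidt's game \cite{Sch}. If one player cannot force the balls to converge to a point of $K$, the other can force them away from $K$ in bounded time, and this strategy is a scheme. The idea is that of the determinacy of closed games \cite{GS}. Games were used to study thick sets in \cite{BFS,Y}; see also \cite{BHNS} for relations between winning and intersection properties. We give a direct proof.

\begin{lemma}\label{avoid}
Suppose $\theta\,\tk(K)<q<1$. Let $E$ be a non empty compact set and let $\delta>0$. Put $a_n=q^na_0$, with $a_0$ so small that $2(1+\theta)\sum_{n\ge0}a_n\le\delta$. Then there are an integer $\ell$ and subsets $E_0=E,E_1,\dots,E_\ell$ of $E^\delta$ with the following property. Let
$$F=\{z\in E^\delta:\dist(z,K)\ge a_\ell\}.$$
Every ball of radius $a_n$ meeting $E_n$ meets a ball of radius $\theta a_n$ which is contained in $F$, or else in $E_{n+1}$ with $n<\ell$.
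\end{lemma}

\begin{proof}
For each $\ell$ we define sets $W_n^\ell$, $0\le n\le\ell$, by downward induction on $n$, writing $U_n^\ell=\bigcup_{x\in W_n^\ell}B(x,a_n)$. A point $x$ belongs to $W_n^\ell$ if
\begin{enumerate}
\item[(a)] $\dist(x,K)\le(1+\theta)a_n$, and
\item[(b)] when $n<\ell$, every ball of radius $\theta a_n$ meeting $B(x,a_n)$ meets $U_{n+1}^\ell$.
\end{enumerate}
Condition (b) says that $B(x,(1+\theta)a_n)$ lies in the closed $\theta a_n$-neighborhood of $U_{n+1}^\ell$. By downward induction, the sets $W_n^\ell$ are compact and $W_n^{\ell+1}\subset W_n^\ell$. Let $W_n=\bigcap_{\ell\ge n}W_n^\ell$.

Take $x\in W_n$ and a ball $B$ of radius $\theta a_n$ meeting $B(x,a_n)$. For $\ell>n$, the sets
$$\{x'\in W_{n+1}^\ell:B(x',a_{n+1})\cap B\ne\emptyset\}$$
are non empty, compact and nested. So $B$ meets $B(x',a_{n+1})$ for some $x'\in W_{n+1}$. Since $a_{n+1}=(q/\theta)\,\theta a_n$, the pairs $(B(x,a_n),\theta a_n)$ with $x\in W_n$ form a $(q/\theta)$-scheme for $K$. If $W_0$ contained a point $x$, then $B(x,a_0)$ would be a $(q/\theta)$-bridge by Lemma \ref{scheme}, contradicting $\tk(K)<q/\theta$. By compactness, $W_0^\ell=\emptyset$ for some $\ell$, which we now fix.

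Put $\delta_n=2(1+\theta)\sum_{k<n}a_k$ and $E_n=E^{\delta_n}\setminus U_n^\ell$. Then $E_0=E$. Suppose that $B(x,a_n)$ meets $E_n$. Then $x\notin W_n^\ell$, and every ball of radius $\theta a_n$ meeting $B(x,a_n)$ lies in $E^{\delta_{n+1}}$. If (a) fails, then $B(x,\theta a_n)\subset F$. If (b) fails, then $n<\ell$ and some ball of radius $\theta a_n$ meeting $B(x,a_n)$ misses $U_{n+1}^\ell$. That ball lies in $E_{n+1}$.
\end{proof}

\begin{proof}[Proof of the second assertion in $\R^d$]
Apply the lemma with $E=K^{2b}$ and $\delta=b$, and let $L=F$. This compact set misses $K$. Consider the pairs $(E_n,a_n)$, together with all pairs $(A,g)$ where $A\subset F$ is a ball of radius at least $\theta g$. They form a $\theta$-scheme for $L$. Since $\theta a_0\le b$, every ball of radius $b$ meeting $K$ is a $\theta$-bridge of $L$.
\end{proof}

\begin{proof}[Construction of a dynamical Cantor set in $\C$]
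Let $g_1,g_2,m,Z$ be as in Section 3, for the parameter $\max(\theta,5)$. After a similarity, we may assume that $K^{2b}\subset S^-=[m,1-m]^2$. Let $S=(0,1)^2$. Apply Lemma \ref{avoid} with $E=S^-$ and $\delta=\min(b,m/2)$. Then choose an integer $N$ with
$$3/N<\min(a_\ell,\delta).$$
Scale the grid of Section 3 by $1/N$. As before, for a cell $C$ let $f_C$ be the homothety of ratio $\lambda=(1-g_2)/N$ mapping $S^-$ onto the core of $C$. Keep only the cells in $\overline S$ which miss $K$; the four corner cells are among them. The corresponding maps define a dynamical Cantor set $L$ disjoint from $K$.

Put $F'=(N^{-1}Z)\cap F^{1/(2N)}$. We claim that the pairs
$$(E_0,a_0),\ \dots,\ (E_\ell,a_\ell),\quad(F,g_1/N),\quad(F',g_2/N),$$
together with their images under all the $f_I$, form a $\theta$-scheme for $L$. Here the image of $(E,g)$ is $(f_I(E),\lambda^{|I|}g)$. All the listed sets lie in $S$, which gives (S2).

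For $(E_n,a_n)$, property (S1) is Lemma \ref{avoid}, since $g_1/N\le a_\ell/2$. For $(F,g_1/N)$ it is the first part of Lemma \ref{grid}, which leads to $(F',g_2/N)$. Finally, let a disk of radius $g_2/N$ meet $F'$. A cell $C$ containing its center lies in $F^{3/N}$, so it lies in $S$ and misses $K$. The second part of Lemma \ref{grid} then leads to the pair $(f_C(E_0),\lambda a_0)$, and $\lambda a_0\le\delta/N\le g_2/(2N)$. This proves the claim.

Since $\theta a_0\le b$, every disk of radius $b$ meeting $K$ is a $\theta$-bridge of $L$.
\end{proof}

\section{Proof of Theorem C and Corollary D}

Fix $\theta>0$ and put $M=3+2/\theta$. We say that a map $\varphi$ is \emph{$\epsilon$-similar} at the disk $A=B(x,a)$ if there is a similarity $T_A$, of ratio $s_A$, with $|\varphi-T_A|\le\epsilon s_Aa$ on $B(x,Ma)$.

\begin{lemma}\label{stab}
Let $0<\theta_1<\theta$, and let $\gamma>0$ satisfy $1-\gamma>\theta_1(1/\theta+\gamma)$. There is $\epsilon>0$, depending only on $\theta,\theta_1,\gamma$, with the following property. Suppose that $\varphi$ is continuous near $K$ and $\epsilon$-similar at all $\theta$-bridges of $K$ of radius at most $a_0$. Then for each such bridge $A=B(x,a)$, the disk $E_A=T_A(B(x,(1-\gamma)a))$ is a $\theta_1$-bridge of $\varphi(K)$.
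\end{lemma}

\begin{proof}
Choose $q<1$ with $q(1-\gamma)>\theta_1(1/\theta+\gamma)$, and put $g_A=(1/\theta+\gamma)s_Aa$. Since $\rad E_A\ge\theta_1g_A$, it suffices to show that the pairs $(E_A,g_A)$ form a $\theta_1$-scheme for $\varphi(K)$. Given $A$, normalize the source and the target so that $A=B(0,1)$ and $T_A=\mathrm{id}$. The set $K$ meets $B(0,1/\theta)$, so $E_A$ lies within a bounded multiple of $g_A$ of $\varphi(K)$. This gives (S2).

Suppose that $B(w,g_A)$ meets $E_A$. Then $|w|\le1+1/\theta$, so $B(w,1/\theta)$ meets $A$. It therefore meets a $\theta$-bridge $A'=B(x',q)$, and $A'\subset B(0,M)$. On $A'$ we have $|T_{A'}-\mathrm{id}|\le\epsilon(1+s_{A'})$. Hence $s_{A'}=1+O(\epsilon)$ and $T_{A'}(x')=x'+O(\epsilon)$, with constants depending only on $q$. Consequently
$$\rad E_{A'}=q(1-\gamma)+O(\epsilon),\qquad g_{A'}=(q+O(\epsilon))g_A,$$
and
$$g_A+\rad E_{A'}-|w-T_{A'}(x')|\ge\gamma(1-q)-O(\epsilon).$$
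For small $\epsilon$, the disk $E_{A'}$ meets $B(w,g_A)$, its radius exceeds $\theta_1g_A$, and $g_{A'}\le\frac{1+q}2g_A$. This is (S1).
\end{proof}

\begin{proof}[Proof of Theorem C: invariance]
By Taylor's formula, a map univalent near $K$ is $\epsilon$-similar at all small $\theta$-bridges. Lemma \ref{stab}, applied to the map and to its inverse, gives conformal invariance.

The $Q$-quasiconformal homeomorphisms of $\C$ fixing $0$ and $1$ form a compact family, which reduces to the identity for $Q=1$ (see \cite{AIM}). So if $Q$ is close enough to $1$, every $Q$-quasiconformal $\varphi$ is $\epsilon$-similar at every disk $A=B(x,a)$. One can take for $T_A$ the complex affine map which agrees with $\varphi$ at $x$ and $x+a$. Lemma \ref{stab} gives $\liminf\tk(\varphi_n(K))\ge\tk(K)$. Since $\epsilon$ does not depend on the set, we can also apply it to $\varphi_n^{-1}$, and get $\limsup\tk(\varphi_n(K))\le\tk(K)$.
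\end{proof}

From now on $K$ is a dynamical Cantor set. Fix open squares $S_0,S_1$ with $\bigcup_if_i(S)\Subset S_0\Subset S_1\Subset S$.

\begin{proof}[Proof of Theorem C: continuity]
There is $\epsilon_0>0$ such that holomorphic maps which are $\epsilon_0$-close to the $f_i$ on $S_1$ are univalent on $S_0$, and map $S_0$ to disjoint subsets of a fixed compact subset of $S_0$. Let $(\tilde f_i)$ be an IFS with limit set $\tilde K$ and with $|\tilde f_i-f_i|\le u\epsilon_0$ on $S_1$, where $0<u<1$. For $|\zeta|<1$, consider the IFS $f_i+(\zeta/u)(\tilde f_i-f_i)$ on $S_0$. The point of its limit set with a given address depends holomorphically on $\zeta$, and different addresses give different points. This is a holomorphic motion of $K$.

By S\l odkowski's theorem \cite{Sl} (see also \cite[Chapter 12]{AIM}), a holomorphic motion of a subset of $\C$ over the unit disk extends to $\C$, and the extension at the parameter $\zeta$ is quasiconformal with dilatation at most $(1+|\zeta|)/(1-|\zeta|)$. So $\tilde K=\varphi(K)$, where $\varphi$ has dilatation at most $(1+u)/(1-u)$. Continuity now follows from the first assertion of the theorem.
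\end{proof}

\begin{proof}[Proof of Corollary D]
In the preceding proof, the Schwarz lemma gives $|\varphi-\mathrm{id}|=O(u)$ on $K$. Since $K$ has at least two points, $\varphi\to\mathrm{id}$ locally uniformly as $u\to0$.

Choose $\theta_1<\theta$ and $\theta_1'<\theta'$ with $a/\theta_1<b<\theta_1'a$, and apply Lemma \ref{stab} to $K$ and to $L$ with a small $\gamma$. After a small perturbation, $\tilde K$ has a $\theta_1$-bridge and $\tilde L$ has a $\theta_1'$-bridge, as close as we like to the two given bridges. These disks meet, and their radii satisfy the same strict inequalities. Proposition \ref{sum} gives $0\in\tilde K-\tilde L$.

If $\tk(K)\tk(L)>1$, choose $\theta<\tk(K)$ and $\theta'<\tk(L)$ with $\theta\theta'>1$. There are bridges $A$ and $B$ whose radii satisfy $a/\theta<b<\theta'a$. The first part applies to $K$ and $L+v$ for every $v$ in the interior of $A-B$.
\end{proof}

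It remains to prove that $\tk(K)$ is finite and to decide when it vanishes. The hypothesis of the next lemma is the non-flatness condition of Feng and Wu \cite{FW}.

\begin{lemma}\label{flat}
Suppose that for all $x\in K$ and $0<r\le1$, the set $\conv(K\cap B(x,r))$ contains a disk $B(y,cr)$, where $c>0$ is fixed. Then $\tk(K)\ge c^3/54$.
\end{lemma}

\begin{proof}
Note that $c\le1$. We show that the pairs $(B(y,cr/3),g)$, with $g=6r/c$, form a $(c^3/54)$-scheme. Property (S2) is clear.

Let $B(z,g)$ meet $B(y,cr/3)$. Write $z=y+sv$ with $|v|=1$ and $0\le s\le g+cr/3$. There is $x'\in K\cap B(x,r)$ with $\langle x'-y,v\rangle\ge cr$, and $|x'-y|\le2r$. Hence
$$|z-x'|^2\le s^2-2scr+4r^2\le(g-cr/3)^2.$$
By convexity, the last inequality only has to be checked at $s=0$ and $s=g+cr/3$, where it follows from $gc=6r$. So $B(z,g)$ contains $B(x',cr/3)$. This disk contains the disk of the pair associated to $(x',cr/3)$, whose radius is $c^2r/9=c^3g/54$. The second entry of that pair is $cg/3$. This proves (S1), and Lemma \ref{scheme} applies.
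\end{proof}

\begin{proof}[Proof of Theorem C: finiteness and positivity]
By the Koebe distortion theorem, the maps $f_I$ have uniformly bounded distortion on $S_0$. Given $x\in K$ and $r\le1$, follow the address of $x$ until $f_I(S_0)$ first has diameter at most $r$. Then
\begin{equation}\label{koebe}
f_I(S_0)\subset B(x,r)\quad\text{and}\quad|f_I'|\ge c_1r\ \text{ on }S_0,
\end{equation}
where $c_1>0$ does not depend on $x$ or $r$.

Since $K\cap f_I(S)=f_I(K)$, it follows that $B(x,r)$ contains a disk of radius $c_2r$ missing $K$, for a fixed $c_2>0$. A $\theta$-bridge of radius $a\le1$ with $\theta\ge2$ contains some $B(x,a/2)$ with $x\in K$. So $c_2a/2<a/\theta$, and $\tk(K)$ is finite.

Suppose that $\tk(K)=0$. We use a standard blow-up argument (compare \cite{FW}). By Lemma \ref{flat} and \eqref{koebe}, there are words $I_n$ such that the inradius of $\conv f_{I_n}(K)$ is $o(|f_{I_n}'(z_0)|)$, where $z_0\in S_0$ is fixed. A subsequence of the maps $(f_{I_n}-f_{I_n}(z_0))/f_{I_n}'(z_0)$ converges to a univalent map $\Phi$ on $S$. The convex hull of $\Phi(K)$ has empty interior. So $K$ lies in the preimage of a line under $\Phi$, which is an analytic curve.

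Conversely, suppose that $K$ lies in an analytic curve and has a $\theta$-bridge. Then it has $\theta$-bridges $B(x,a)$ with $a\to0$, and $K\cap B(x,Ma)$ lies within $o(a)$ of a line. Some disk of radius $a/\theta$ touches $B(x,a)$ and stays at distance at least $a$ from this line. For small $a$ it misses $K$, a contradiction.
\end{proof}

\section{Proof of Theorem E}

We may assume that $S=(-1,1)^2$. For a piece $P$ of $K$, let $R(P)=\delta(P)/2$, and let $h(P)$ be the supremum of the radii of the open disks in $P\setminus K$. Put $\tau_K=\lambda^0_K/(D_K\sigma^0_K)$. We use the same notation for $L$, and write $\Delta(x,s)$ for an open disk.

\begin{lemma}\label{piece}
Let $P$ be a piece of $K$.
\begin{enumerate}
\item For every son $P'$ of $P$, $h(P)\le R(P')/\tau_K$.
\item If $x\in P$ and $0<s\le R(P)$, there is a disk $\Delta(y,s)\subset P$ with $|y-x|\le\sqrt2D_Ks$.
\end{enumerate}
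\end{lemma}

\begin{proof}
Write $P=f_I(S)$ and $\nu=\inf_S|f_I'|$, so that $\nu\le|f_I'|\le D_K\nu$. Recall that a univalent map $f$ with $|f'|\ge k$ on $\Delta(w,s)$ covers $\Delta(f(w),ks)$. Applied to $f_I$, this gives $R(P')\ge\nu\lambda^0_K$. Applied to $f_I^{-1}$, it gives $h(P)\le D_K\nu\sigma^0_K$. This proves 1.

For 2, if $s>\nu$ take $y=f_I(0)$. If $s\le\nu$, there is a disk $\Delta(w,s/\nu)\subset S$ with $|w-f_I^{-1}(x)|\le\sqrt2s/\nu$, and we take $y=f_I(w)$.
\end{proof}

As in \cite{Bi,Y}, we construct points of one set lying well inside pieces of the other. The hypotheses of Theorem E read
$$\tau_K\tau_L\ge64D_KD_L,\qquad h(P)\le\frac{R(P)}{8D_L},\qquad h(Q)\le\frac{R(Q)}{8D_K}$$
for all pieces $P$ of $K$ and $Q$ of $L$. By symmetry we may assume that $\tau_K\ge8D_L$.

Call $h\in(0,1/8]$ \emph{good} if there are a point $\alpha\in K$ and a piece $Q$ of $L$ with
$$\Delta(\alpha,4D_Kh)\subset Q\quad\text{and}\quad h(Q)\le h.$$
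In that case every closed disk of radius $h$ in $Q$ meets $L$, so $\dist(K,L)\le h$. The number $1/(8D_K)$ is good: take $Q=S$ and $\alpha\in K\cap B(0,1/8)$. It remains to show that if $h$ is good, with data $\alpha$ and $Q$, then so is some $h''\le h/16$.

\medskip\noindent\underline{Step 1: a point of $L$ well inside a piece of $K$.}
Among the nested pieces of $K$ containing $\alpha$, let $P$ be the last one with $R(P)\ge2h$. By Lemma \ref{piece},
$$h(P)\le h':=\frac{2h}{\tau_K}\le\frac h{4D_L},$$
and there is a disk $\Delta(y,2h)\subset P$ with $|y-\alpha|\le2\sqrt2D_Kh$. Since $2\sqrt2D_K+1<4D_K$, the disk $B(y,h)$ lies in $Q$. So it contains a point $\beta\in L$, and $\Delta(\beta,h)\subset P$.

\medskip\noindent\underline{Step 2: a point of $K$ well inside a piece of $L$.}
Among the nested pieces of $L$ containing $\beta$, let $Q'$ be the last one with $R(Q')\ge2h'$. Put
$$s=\min\Big(R(Q'),\frac h{2D_L}\Big)\ge2h',\qquad h''=\frac s{8D_K}\le\frac h{16}.$$
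Lemma \ref{piece} gives $h(Q')\le2h'/\tau_L\le h/(16D_KD_L)$. We also have $h(Q')\le R(Q')/(8D_K)$. Together these give $h(Q')\le h''$.

By Lemma \ref{piece} again, there is a disk $\Delta(y',s)\subset Q'$ with $|y'-\beta|\le h/\sqrt2$. Since $h'\le h/4$, we have $B(y',h')\subset\Delta(\beta,h)\subset P$. So $B(y',h')$ contains a point $\alpha'\in K$, and
$$\Delta(\alpha',4D_Kh'')=\Delta(\alpha',s/2)\subset\Delta(y',s)\subset Q'.$$
Thus $h''$ is good. It follows that $\dist(K,L)=0$, which proves Theorem E. \qed

\end{document}
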